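\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pA}{\mathcal A}
\newcommand{\pB}{\mathcal B}
\newcommand{\pC}{\mathcal C}
\newcommand{\pE}{\mathcal E}
\newcommand{\pP}{\mathcal P}
\newcommand{\pW}{\mathcal W}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\pp}{\mathbin{\square}}

\title{The shapes needed to present higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which families of shapes can be used to write down higher
categories by generators and relations. If every $(\infty,n)$-category is a
colimit of members of a family, or merely a retract of a localization of such
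a colimit, then every object of Joyal's category $\Theta_n$ is a retract of a
member of the family. It follows that the family is dense. For
$(m,n)$-categories, the shapes required are exactly the planar trees of height
at most $n$ with at most $m+1$ edges.
\end{abstract}

\section{History and motivation}

In Simpson's book \cite{Simpson}, a higher category is approached through a
{\em precategory}, a simplicial diagram on which the Segal conditions have not
yet been imposed. Such a diagram is a system of generators and relations. The
edges give arrows, the triangles give equations $f=gh$, and the higher
simplices make it possible to refer to the associativity homotopies. When the
method is iterated, the number of kinds of relations grows quickly, and one
would like to know whether some economy is possible.

Two questions of this sort are left open in \cite{Simpson}. The first chapter,
with Grothendieck's test categories in mind, asks which other categories could
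do the work of $\Delta$. The chapter on products ends by explaining why
Segal's method fails to reach all homotopy types once $\Delta$ is truncated.
It then looks for a statement which would rule out every use of the
truncation, not just that one. We give a necessary and sufficient condition on
the shapes, and with it a statement of this kind for higher categories.

Many systems of shapes are now known to work. Joyal's category $\Theta_n$,
studied by Berger \cite{Berger}, carries Rezk's cartesian model structure
\cite{Rezk}. Campion showed that Gray cubes can be used \cite{Campion}, and
Gepner and Heine treat families of oriented polytopes \cite{GepnerHeine}. In
these examples the shapes are {\em dense}, that is to say the associated nerve
is fully faithful. The dense families of $(\infty,n)$-categories are
understood: they are those which contain $\Theta_n$ up to retracts. Necessity
is recorded in \cite[footnote 1]{Campion}, with a reference to MathOverflow.

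Density says that every object is recovered from its {\em canonical}
presentation. A calculus of generators and relations asks only that every
object should have {\em some} presentation, in other words that it be the
colimit of some diagram of shapes. A family with this property is called
{\em colimit-dense}. In a general category this is strictly weaker than
density, see \cite{ColimitDense} and \cite[Tag 03VJ]{Kerodon}. One might hope
to save on shapes by choosing presentations cleverly, or by inverting some
cells at the end. Our main theorem says that nothing can be saved.

In the statement, $0\leq n\leq m\leq\infty$, and $n=\omega$ is allowed when
$m=\infty$. The case $m=n<\infty$ is that of weak $n$-categories. The
dimension of $\theta\in\Theta_n$ is the number of edges of the corresponding
tree, and $C_\theta$ is a finite strict $n$-category constructed in
Section~\ref{sec-double}.

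\begin{theorem}\label{main}
Suppose $\pA$ is a set of $(m,n)$-categories. The following conditions are
equivalent:
\begin{enumerate}
\item[(a)] $\pA$ is dense;
\item[(b)] every $(m,n)$-category is a colimit of a diagram of objects of $\pA$;
\item[(c)] every $(m,n)$-category is a retract of a localization of such a colimit;
\item[(d)] each $C_\theta$ with $\dim\theta\leq m+1$ is a retract of a
localization of such a colimit;
\item[(e)] each $\theta\in\Theta_n$ with $\dim\theta\leq m+1$ is a retract of
an object of $\pA$.
\end{enumerate}
\end{theorem}

The main point is (d)$\Rightarrow$(e). To our knowledge, even the weaker
implication (b)$\Rightarrow$(e) is new, already for $(\infty,1)$-categories.
Its closest precedents are the statement about dense families quoted above,
and the fact that colimits of $[0]$ and $[1]$ in the ordinary category of
categories are free \cite[Tag 03VL]{Kerodon}. The theorem concerns only the
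choice of shapes. It is a more limited contribution than the construction
carried out in \cite{Simpson}, and it says nothing about the conjectures on
weak units stated there.

Here is the idea. The object $\theta$ cannot serve as its own test case,
because it is a colimit of globes. We replace it by a doubled version
$C_\theta$. For $\theta=[k]$ this is the poset
\[
0<\{1',1''\}<\{2',2''\}<\cdots<\{(k-1)',(k-1)''\}<k .
\]
Its nerve is a $k$-dimensional ball, whose boundary consists of the simplices
missing $0$ or $k$. Homology relative to this boundary turns out to be
unchanged when we pass from a precategory to the category it generates. The
fundamental class then forces every presentation to contain a $k$-simplex.
This is a directed analogue of the cup-length bound for
Lusternik--Schnirelmann category, and the doubling is modelled on Davis's
reflection construction \cite{Davis}.

Section~\ref{sec-prelim} collects our tools. The relative homology is set up
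in Section~\ref{sec-homology} and calculated for $C_\theta$ in
Section~\ref{sec-double}, which gives the lower bound in
Section~\ref{sec-needed}. Section~\ref{sec-cells} shows that the shapes of
dimension $\geq m+2$ are superfluous. The consequences for presheaf models are
drawn in Section~\ref{sec-replace}.

\section{Categorical preliminaries}\label{sec-prelim}

We use the language of $\infty$-categories \cite{HTT}, so all colimits are
homotopy colimits. Pushouts are written $Y\cup^XZ$. A presheaf of spaces is
{\em discrete} if its values are sets. The union of two subobjects of a
discrete presheaf is their pushout over the intersection. By convention
$\omega-1=\omega$.

\subsection{The shapes}

The category $\Theta_0$ has one object $[0]$ and one morphism. For $n\geq1$,
an object of $\Theta_n$ is an expression $\theta=[k](\theta_1,\dots,\theta_k)$
with $k\geq0$ and $\theta_j\in\Theta_{n-1}$. A morphism
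$[l](c_1,\dots,c_l)\to\theta$ consists of a map $\delta:[l]\to[k]$ in
$\Delta$, together with {\em components} $f_{ij}:c_i\to\theta_j$ for
$\delta(i-1)<j\leq\delta(i)$. The union of the $\Theta_n$ is $\Theta_\omega$.
Put $\dim\theta:=k+\sum_j\dim\theta_j$. The {\em globes} are $D_0:=[0]$ and
$D_{h+1}:=[1](D_h)$.

Let $\pP_n$ be the $\infty$-category of presheaves of spaces on $\Theta_n$. We
identify $\theta$ with the presheaf it represents. A morphism $(\delta,f)$ is
a {\em degeneracy} if $\delta$ is surjective and, inductively, all the
$f_{ij}$ are degeneracies. We use the following facts from \cite{Berger} and
\cite{BergnerRezk}. They pass to the union $\Theta_\omega$.

\medskip\noindent
(R1) $\Theta_n$ is a Reedy category with degree function $\dim$. Every
morphism is uniquely a degeneracy followed by a {\em face}, and the
degeneracies are exactly the morphisms which admit a section.

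\medskip\noindent
(R2) Let $\partial\theta\subset\theta$ consist of the morphisms which are not
degeneracies. An inclusion $X\subset Y$ of discrete presheaves is obtained by
attaching, in order of dimension, one copy of $\partial c\to c$ for each
nondegenerate element of $Y(c)$ which is not in $X(c)$.

\subsection{The construction $V$}

Suppose $n\geq 1$, $\lambda:K\to\Delta[k]$ is a map of simplicial sets, and
$X=(X_1,\dots,X_k)$ is a sequence in $\pP_{n-1}$. Following Rezk \cite{Rezk},
put
\[
V_K(X)\bigl([l](c_1,\dots,c_l)\bigr):=
\coprod_{x\in K_l}\ \prod_{i=1}^l\ \prod_{\lambda x(i-1)<j\leq\lambda x(i)}X_j(c_i).
\]
Write $V$ for $V_{\Delta[k]}$, and $\Sigma$ for $V$ when $k=1$. These
correspond to Simpson's $\widetilde\Upsilon$ and $\Upsilon$. We have
$V(\theta_1,\dots,\theta_k)=[k](\theta_1,\dots,\theta_k)$, and for this object
$\theta$ with $k\geq 1$,
\begin{equation}\label{bdry}
\partial\theta=V_{\partial\Delta[k]}(\theta_1,\dots,\theta_k)\cup
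\bigcup_jV(\theta_1,\dots,\partial\theta_j,\dots,\theta_k).
\end{equation}
In particular $\partial D_h=\Sigma^h\emptyset$.

The construction $V_K$ is compatible with unions and intersections in $K$. If
$K$ is the face of $\Delta[k]$ with vertices $x_0<\dots<x_r$, then
$V_K(X)=V(Z_1,\dots,Z_r)$, where $Z_i$ is the product of the $X_j$ for
$x_{i-1}<j\leq x_i$. Each $X_j$ occurs at most once in each summand of the
definition. Hence $V_K$ preserves, in each variable, the colimits whose index
category is weakly contractible. The {\em spine} of $V(X)$ is the subobject
$\Sigma X_1\cup\dots\cup\Sigma X_k$ given by the union of the edges
$\{j-1,j\}$.

\subsection{Higher categories}

Let $J$ be the nerve of the groupoid with two uniquely isomorphic objects,
pulled back along the projection $\Theta_n\to\Delta$. An
{\em $(\infty,n)$-category} is an object of $\pP_n$ which is local for the
maps $\Sigma^j s$ with $0\leq j<n$, where $s$ is either the inclusion of the
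spine of an object of $\Theta_{n-j}$ or the map $J\to[0]$. The maps inverted
by the localization functor $L$ will be called {\em local equivalences}.

For finite $h\leq n$ and $r\geq0$, let
\[
c_{h,r}:\Sigma^h(S^{r-1})\longrightarrow D_h
\]
be the map induced by $S^{r-1}\to\ast$. Here the sphere is a constant presheaf
and $S^{-1}=\emptyset$. For $m<\infty$, an {\em $(m,n)$-category} is an
$(\infty,n)$-category which is also local for $c_{n,m-n+2}$. This says that
its spaces of $n$-cells with given boundary are $(m-n)$-truncated.

Let $\pC_{m,n}\subset\pP_n$ be the full subcategory of $(m,n)$-categories, and
$L_m$ the localization functor. These are Rezk's definitions. They agree with
the theories of Segal $n$-categories and of weak $n$-categories in
\cite{Simpson}, by \cite{Unicity} and \cite{Haugseng}. The nerve of a strict
$n$-category whose only invertible cells are identities belongs to $\pC_{m,n}$
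\cite{Unicity}. This applies to each $\theta\in\Theta_n$.

A {\em localization} of $Y\in\pC_{m,n}$ is a pushout in $\pC_{m,n}$ along a
coproduct of maps $D_{h+1}=\Sigma^hD_1\to D_h$. This is the operation which
inverts a set of cells of $Y$.

\subsection{Homotopy types}

Let $|X|$ denote the colimit of the presheaf $X$. Thus $|\cdot|$ preserves
colimits, and $|\theta|$ is contractible. The category $\Theta_n$ is a strict
test category for $n\geq1$ \cite{CisinskiMaltsiniotis}, so a product of two
representables has contractible colimit. Extending by colimits,
\begin{equation}\label{prod}
|X\times Y|\simeq|X|\times|Y|.
\end{equation}
This is trivially true for $n=0$ as well.

\begin{lemma}\label{basic}
The functor $\Sigma$ preserves local equivalences, and $|\Sigma X|$ is
naturally the unreduced suspension of $|X|$. The functor $|\cdot|$ inverts
local equivalences. For any sequence $X$, the inclusion of the spine of $V(X)$
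is a local equivalence.
\end{lemma}

\begin{proof}
As a functor to objects under $\partial D_1$, $\Sigma$ preserves colimits. It
takes the generating local equivalences to generating local equivalences, and
representables to representables. This gives the first sentence. The spine of
a representable has contractible colimit, and so does $J$. Therefore $|\cdot|$
inverts the generators, which gives the second sentence.

For the last one, argue by induction on $k$ and on the number of $X_j$ which
are not representable. If some $X_j$ is empty, then $V(X)$ is the disjoint
union of $V(X_1,\dots,X_{j-1})$ and $V(X_{j+1},\dots,X_k)$, and the spine
decomposes in the same way. In general $X_j$ is a colimit of $\emptyset$ and
representables, indexed by its category of elements with an initial object
added. Both $V$ and the spine preserve this colimit.
\end{proof}

\section{Homology relative to the outer boundary}\label{sec-homology}

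Some faces of $\theta$ come from composing cells, and others come from
forgetting them. In this section we separate out the faces of the second kind,
and show that homology relative to them is an invariant of the category
generated by a presheaf.

Define the {\em outer boundary} $\theta^\out\subset\theta$ by
$[0]^\out:=\emptyset$ and, for $k\geq1$,
\[
[k](\theta_1,\dots,\theta_k)^\out:=
\bigcup_jV(\theta_1,\dots,\theta_j^\out,\dots,\theta_k).
\]
Note that an element $(\delta,f)$ lies in $\theta^\out$ whenever $\delta$
misses $0$ or $k$, because for some $j$ it then has no component in
$\theta_j$.

There are finitely many maps $\theta\to D_a$, one for each leaf of the tree,
such that $\theta^\out$ is the union of the inverse images of the
$\partial D_a$. Indeed, for $[0]$ take the identity. For $k\geq 1$ take the
compositions $\theta\to\Sigma\theta_j\to\Sigma D_a$, where the first map
collapses all edges except the $j$-th and the second is the suspension of one
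of the maps already found for $\theta_j$.

For a map $X\to\theta$ in $\pP_n$, put $X^\out:=X\times_\theta\theta^\out$.
Let $F_\theta(X)$ be the cofiber of the map of integral chain complexes
\[
C_\ast|X^\out|\longrightarrow C_\ast|X|.
\]
Since colimits in $\pP_n$ are stable under pullback, $F_\theta$ is a
colimit-preserving functor from $\pP_n/\theta$ to the derived category of
$\zz$.

Let $\pE$ be the class of maps consisting of the isomorphisms and the maps
$\Sigma^js$, where $s$ is the inclusion of the spine of $V(X)$ for some
sequence $X$ of discrete presheaves.

\begin{lemma}\label{segalinv}
Suppose $s:S\to S'$ is in $\pE$. Then $F_\theta(s)$ is an equivalence, for any
map $S'\to\theta$.
\end{lemma}

\begin{proof}
We first claim that for any map $g:S'\to D_a$, the pullback of $s$ along
$\partial D_a\subset D_a$ is again in $\pE$. This is clear for $a=0$ and for
isomorphisms. Assume $a\geq1$, so that $D_a=\Sigma D_{a-1}$.

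Suppose $s$ is the inclusion of the spine of $V(X)$. The map $g$ gives a
function $\epsilon:\{0,\dots,k\}\to\{0,1\}$ on vertices. Call $i$ a
{\em jump} if $\epsilon(i-1)=0$ and $\epsilon(i)=1$. At a jump, $g$ gives a
map $X_i\to D_{a-1}$. If instead $\epsilon(i-1)=1$ and $\epsilon(i)=0$, then
$X_i$ is empty. Consequently an element $(\delta,f)$ of $V(X)$ passes over at
most one jump. Sending it to $\epsilon\delta$, together with the image of its
component at that jump if there is one, defines a map $V(X)\to D_a$. This map
agrees with $g$ on the spine, so it is equal to $g$ because $D_a$ is local.
Let $X_i^\circ$ be the inverse image of $\partial D_{a-1}$ if $i$ is a jump,
and $X_i^\circ:=X_i$ otherwise. The pullback of $s$ is then the inclusion of
the spine of $V(X^\circ)$.

Suppose $s=\Sigma s_1$, where $s_1$ is in $\pE$ and has nonempty target $S'_1$.
Either $g$ is constant at a vertex, and the pullback is $s$ itself; or $g$ is
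the suspension of a map $S'_1\to D_{a-1}$, and the pullback is the suspension
of the pullback of $s_1$. The claim follows by induction on $a$.

Now write $\theta^\out$ as a finite union of inverse images of boundaries of
globes. Applying the claim repeatedly, the restriction of $s$ over any
intersection of these subobjects is in $\pE$. It is therefore inverted by
$|\cdot|$, by Lemma~\ref{basic}. A finite union is the colimit of the
intersections, so $|S^\out|\to|S'^\out|$ is an equivalence. The same is true
of $|S|\to|S'|$.
\end{proof}

\begin{lemma}\label{globeinv}
Suppose $E\in\pP_{n-h}$, and suppose given a map $D_h\to\theta$. Then the
cofiber of $F_\theta(\Sigma^hE)\to F_\theta(D_h)$ is either zero or the
shifted reduced chain complex $\widetilde C_\ast|E|\,[h+1]$.
\end{lemma}

\begin{proof}
If $D_h$ maps into $\theta^\out$, both complexes vanish. Otherwise $D_h^\out$
is a proper subpresheaf of $D_h$, so it is contained in $\partial D_h$. The
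map $\Sigma^hE\to D_h$ is an isomorphism over $\partial D_h$. The cofiber in
question is thus the cofiber of $C_\ast|\Sigma^hE|\to C_\ast|D_h|$, and
Lemma~\ref{basic} identifies it.
\end{proof}

\begin{proposition}\label{surj}
Suppose $X\in\pP_n$, and let $Y$ be a localization of $L_mX$. For any map
$Y\to\theta$ and any integer $d\leq m+1$, the map
$H_dF_\theta(X)\to H_dF_\theta(Y)$ is surjective.
\end{proposition}

\begin{proof}
Let $\pW$ be the class of maps $f$ in $\pP_n$ with the following property: for
every map from the target of $f$ to $\theta$, the cofiber of $F_\theta(f)$ has
no homology in degrees $\leq m+1$. Since $F_\theta$ preserves colimits, $\pW$
is closed under pushout, composition, and colimits in the category of arrows.
That is to say it is saturated in the sense of \cite[5.5.5.1]{HTT}.

By Lemma~\ref{segalinv}, $\pW$ contains the suspensions of spine inclusions.
By Lemma~\ref{globeinv} with $E=J$ and $E=D_1$, it contains the maps
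$\Sigma^hJ\to D_h$ and $D_{h+1}\to D_h$. If $m<\infty$, the same lemma shows
that the cofiber for $c_{n,m-n+2}$ is concentrated in degree $m+2$, so this
map is in $\pW$ too.

The map from any presheaf to its image under $L_m$ lies in the saturated class
generated by the maps at which we localize \cite[5.5.5.7]{HTT}, hence in
$\pW$. The map $X\to Y$ is a composition of two such maps and a pushout of a
coproduct of maps $D_{h+1}\to D_h$. It is therefore in $\pW$, and the long
exact sequence gives the statement.
\end{proof}

\section{The double of a pasting diagram}\label{sec-double}

We now construct the test objects. For $k\geq1$, let $K_k$ be the poset with
elements $0$, $k$, and two elements $j',j''$ for each $0<j<k$. Let
$\lambda:K_k\to[k]$ be the level, and order the elements by saying that $x<y$
if and only if $\lambda(x)<\lambda(y)$. Subposets of $K_k$ are identified with
their nerves.

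Put $C_{[0]}:=[0]$. For $\theta=[k](\theta_1,\dots,\theta_k)$ with $k\geq1$, put
\[
C_\theta:=V_{K_k}(C_{\theta_1},\dots,C_{\theta_k}).
\]
This is the nerve of a finite strict $n$-category. Its objects are the
elements of $K_k$. For $x\leq y$ its morphism object is the product of the
$C_{\theta_j}$ with $\lambda(x)<j\leq\lambda(y)$, and the other morphism
objects are empty. The only invertible cells are identities, so
$C_\theta\in\pC_{m,n}$. The map $\lambda$ and the corresponding maps for the
$\theta_j$ define a {\em folding map}
\[
q:C_\theta\longrightarrow\theta .
\]

For example, $C_{[2]}$ is the commutative square. If $\theta$ is a $2$-cell
whiskered by an arrow, then $C_\theta$ consists of two such diagrams whose
composite $2$-cells have been identified.

\begin{lemma}\label{fundclass}
Let $d=\dim\theta$. Then $F_\theta(C_\theta)\simeq\zz[d]$.
\end{lemma}

\begin{proof}
The proof is by induction on $d$, the case $\theta=[0]$ being clear. Put
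$Y_j:=C_{\theta_j}$. For a full subposet $K\subset K_k$ containing $0$ and
$k$, write $F(K):=F_\theta(V_K(Y))$. Suppose $K$ contains both $j'$ and $j''$.
These elements are incomparable, so the nerve of $K$ is the union of the
nerves of $K-\{j'\}$ and $K-\{j''\}$. We get a cofiber sequence
\begin{equation}\label{mv}
F(K-\{j',j''\})\to F(K-\{j'\})\oplus F(K-\{j''\})\to F(K).
\end{equation}

We claim that $F(K)=0$ whenever there is a level $0<i<k$ at which $K$ has
exactly one element. Using \eqref{mv} at the levels which are still doubled,
we reduce to the case where $K$ is a chain $0=x_0<\dots<x_r=k$ with $r\geq2$.
Then $V_K(Y)=V(Z_1,\dots,Z_r)$. Each edge of this chain misses $0$ or $k$, so
the spine lies over $\theta^\out$ and $F_\theta$ vanishes on it.
Lemma~\ref{segalinv} gives the claim.

The middle term of \eqref{mv} therefore always vanishes. Removing the $k-1$
doubled levels one after the other, we obtain
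\[
F_\theta(C_\theta)\simeq F(\{0,k\})[k-1].
\]
Now $V_{\{0,k\}}(Y)=\Sigma Z$ with $Z=Y_1\times\dots\times Y_k$. The part of
it lying over $\theta^\out$ is $\Sigma Z'$, where
\[
Z':=\bigcup_jY_1\times\dots\times Y_j^\out\times\dots\times Y_k .
\]
By \eqref{prod}, the pair $(|Z|,|Z'|)$ is the product of the pairs
$(|Y_j|,|Y_j^\out|)$. Lemma~\ref{basic} and the inductive hypothesis give
\[
F(\{0,k\})\simeq\Bigl(\bigotimes_jF_{\theta_j}(Y_j)\Bigr)[1]
\simeq\zz\Bigl[1+\sum_j\dim\theta_j\Bigr].
\]
Shifting by $k-1$ completes the proof.
\end{proof}

Let $C'_\theta:=q^{-1}(\partial\theta)\subset C_\theta$.

\begin{lemma}\label{lowdim}
Let $d=\dim\theta$. Then $H_dF_\theta(C'_\theta)=0$.
\end{lemma}

\begin{proof}
First we show, by induction on $d$, that if $y\in C_\theta(c)$ and $q(y)$
factors through a degeneracy $e:c\to c'$, then $y$ factors through $e$. Write
$y=(x,f)$, where $x$ is a chain in $K_k$, and let $\sigma$ be the map in
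$\Delta$ underlying $e$. If $\sigma(i-1)=\sigma(i)$, then $x(i-1)$ and $x(i)$
are comparable and have the same level, so they are equal. Thus $x$ factors
through $\sigma$. For the other values of $i$, each $q(f_{ij})$ factors
through the corresponding component of $e$. So does $f_{ij}$, by induction.
This gives the required factorization.

It follows from (R1) that $q$ sends nondegenerate elements to faces of
$\theta$. The nondegenerate elements of $C'_\theta$ go to proper faces, so
they have dimension $<d$.

Next, for any $c\in\Theta_n$ we have $H_i(|c|,|\partial c|)=0$ for
$i>\dim c$. This is proved by induction on $\dim c$. By (R2), $\partial c$ is
built from boundary inclusions of smaller dimension, so
$H_i|\partial c|=0$ for $i\geq\dim c$; and $|c|$ is contractible.

Finally, by (R2) again, $C'_\theta$ is obtained from $(C'_\theta)^\out$ by
attaching inclusions $\partial c\to c$ with $\dim c<d$. The relative homology
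therefore vanishes in degree $d$.
\end{proof}

\section{Why no shape can be left out}\label{sec-needed}

Putting together the two previous sections gives the lower bound, one shape
at a time.

\begin{theorem}\label{lower}
Suppose $\theta\in\Theta_n$ and $\dim\theta\leq m+1$. Suppose $\{A_\alpha\}$
is a small diagram in $\pC_{m,n}$, and that $C_\theta$ is a retract of a
localization of its colimit. Then $\theta$ is a retract of one of the
$A_\alpha$.
\end{theorem}

\begin{proof}
Let $d=\dim\theta$, and let $X$ be the colimit of the diagram in $\pP_n$. The
colimit in $\pC_{m,n}$ is $L_mX$. Let $Y$ be the given localization and
$r:Y\to C_\theta$ the retraction. Use the map $qr$ to regard $Y$, $X$ and the
$A_\alpha$ as objects over $\theta$.

The map $r$ has a section, which is automatically a map over $\theta$, so $r$
is surjective on the homology of $F_\theta$. By Proposition~\ref{surj} and
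Lemma~\ref{fundclass}, the composition
\[
H_dF_\theta(X)\longrightarrow H_dF_\theta(Y)\longrightarrow
H_dF_\theta(C_\theta)=\zz
\]
is surjective.

Assume that none of the maps $A_\alpha\to\theta$ has a section. Then for any
$c\in\Theta_n$ and any map $c\to A_\alpha$, the composition $c\to\theta$ has
no section. By (R1) it belongs to $\partial\theta$. Thus every
$A_\alpha\to C_\theta$ factors through the subobject $C'_\theta$. Since
$C'_\theta\to C_\theta$ is a monomorphism, $X\to C_\theta$ factors through it
too. The above surjection then factors through $H_dF_\theta(C'_\theta)$, which
is zero by Lemma~\ref{lowdim}. This is a contradiction.
\end{proof}

\section{Boundaries and cells}\label{sec-cells}

To see that the bound $m+1$ is sharp, we show that $\partial\theta\to\theta$
has the effect of attaching a single cell of dimension $\dim\theta$. The
method of counting dimensions of cells in products is due to Simpson
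\cite{Stabilization}, and the horn argument follows Joyal's for simplicial
sets. In this section $n$ is finite. We use Rezk's theorem \cite{Rezk} that
$\pC_{\infty,n}$ is cartesian closed and that $L$ preserves finite products.

Say that a map $f$ in $\pP_n$ is a {\em $d$-cell extension} if $Lf$ is a
pushout in $\pC_{\infty,n}$ of some $Lc_{h,r}$ with $h+r=d$. This property is
stable under pushout and under composition with local equivalences. For
$f:X\to Y$, let $\nabla f:Y\cup^XY\to Y$ be the codiagonal, and let $f\pp g$
denote the pushout-product of two maps. We have
\[
\Sigma c_{h,r}=c_{h+1,r},\qquad \nabla c_{h,r}=c_{h,r+1},\qquad
\nabla f=(S^0\to\ast)\pp f .
\]
Both $\Sigma$ and $\nabla$ preserve pushouts and are compatible with local
equivalences. Therefore they take $d$-cell extensions to $(d+1)$-cell
extensions.

\begin{lemma}\label{cancel}
Suppose $g:X\to Y$ is a $d$-cell extension and $p:Y\to Z$ is a map such that
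$pg$ is a local equivalence. Then $p$ is a $(d+1)$-cell extension.
\end{lemma}

\begin{proof}
The pushout of $\nabla g$ along $1\cup p:Y\cup^XY\to Y\cup^XZ$ is the map
$Y\cup^XZ\to Z$. Its composition with the local equivalence $Y\to Y\cup^XZ$ is
$p$.
\end{proof}

Suppose $u=(u_1,\dots,u_k)$ is a sequence of inclusions $u_j:X_j\subset Y_j$
of discrete presheaves on $\Theta_{n-1}$. For $K\subset\Delta[k]$ put
\[
V_K(u):=V_K(Y)\cup\bigcup_jV(Y_1,\dots,X_j,\dots,Y_k)\subset V(Y).
\]
Write $\partial V(u)$ for this object when $K=\partial\Delta[k]$. For
$k\geq2$, write $\Lambda V(u)$ for it when $K$ is the horn $\Lambda^1[k]$.

\begin{lemma}\label{horn}
For $k\geq2$, the inclusion $\Lambda V(u)\subset V(Y)$ is a local equivalence.
\end{lemma}

\begin{proof}
For $\{0,k\}\subset T\subsetneq\{0,\dots,k\}$, let $\Lambda_T$ be the union of
the codimension one faces $\partial_i$ with $i\in T$. We show by induction on
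$k$ and on the size of $T$ that $V_{\Lambda_T}(Y)\to V(Y)$ is a local
equivalence for all $Y$.

If $T=\{0,k\}$, apply Lemma~\ref{basic} to $\partial_0$, to $\partial_k$ and
to their intersection. It shows that the spine of $V(Y)$ maps to
$V_{\Lambda_T}(Y)$ by a local equivalence, and we conclude by 3 for 2.
Otherwise write $T=T_0\sqcup\{i\}$ with $0<i<k$. Then
$\Lambda_{T_0}\cap\partial_i$ is a subobject of the same kind in
$\partial_i\cong\Delta[k-1]$. By induction on $k$, the map
$V_{\Lambda_{T_0}}(Y)\to V_{\Lambda_T}(Y)$ is a pushout of a local
equivalence. Again we conclude by 3 for 2.

Now let $W_t(Y)$ be the union of $V_{\Lambda^1[k]}(Y)$ with the objects
$V(Y_1,\dots,X_j,\dots,Y_k)$ for $j\leq t$. We have just seen that
$W_0(Y)\to V(Y)$ is a local equivalence. Let $Y'$ be the sequence $Y$ with
$Y_t$ replaced by $X_t$. The inclusion $W_{t-1}(Y)\to W_t(Y)$ is a pushout of
$W_{t-1}(Y')\to V(Y')$. By induction on $t$ and 3 for 2, each
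$W_t(Y)\to V(Y)$ is a local equivalence. The case $t=k$ is the lemma.
\end{proof}

\begin{proposition}\label{additive}
\begin{enumerate}
\item[(i)] In $\pP_n$, the pushout-product of a $d$-cell extension and an
$e$-cell extension is a $(d+e)$-cell extension.
\item[(ii)] Suppose $n,k\geq1$ and each $u_j$ is a $d_j$-cell extension. Then
$\partial V(u)\subset V(Y)$ is a $(k+\sum_jd_j)$-cell extension in $\pP_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the cartesian property, it is enough to prove (i) for the maps $c_{h,r}$
and $c_{h',r'}$. In view of the formulas for $\nabla$, we may assume
$r=r'=0$. The map $c_{0,0}$ is the unit for $\pp$, so we may also assume
$h,h'\geq1$. In particular (i) holds for $n=0$. We now suppose that (i) is
known for $n-1$, and prove first (ii) and then (i) for $n$.

For (ii), use induction on $k$. When $k=1$ the inclusion is $\Sigma u_1$. When
$k\geq2$, the object $\partial V(u)$ is the union of $\Lambda V(u)$ and
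\[
V_{\partial_1}(Y)=V(Y_1\times Y_2,Y_3,\dots,Y_k).
\]
An element of the latter has components in $Y_1$ and $Y_2$ at the same place,
or else in neither. Hence the intersection of these two subobjects is
$\partial V(u_1\pp u_2,u_3,\dots,u_k)$. By (i) for $n-1$ and the inductive
hypothesis, $\Lambda V(u)\to\partial V(u)$ is a
$(k-1+\sum_jd_j)$-cell extension. Lemmas~\ref{horn} and~\ref{cancel} now give
(ii).

For (i), write $c_{h,0}=\Sigma u$ and $c_{h',0}=\Sigma v$, where
$u:X\subset X'$ is $c_{h-1,0}$ and $v:Y\subset Y'$ is $c_{h'-1,0}$. The
decomposition of a square into two triangles gives
\[
\Sigma X'\times\Sigma Y'=P\cup Q,\qquad P=V(X',Y'),\quad Q=V(Y',X'),
\]
with $P\cap Q=\Sigma(X'\times Y')$. Let $B$ be the source of
$\Sigma u\pp\Sigma v$. Then $B\cap P=\Lambda V(u,v)$, so $B\to B\cup P$ is a
local equivalence by Lemma~\ref{horn}. Furthermore
$(B\cup P)\cap Q=\partial V(v,u)$. By (ii), the inclusion
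$B\cup P\to P\cup Q$ is a cell extension of dimension
$2+(h-1)+(h'-1)=h+h'$, as required.
\end{proof}

\begin{corollary}\label{onecell}
The map $\partial\theta\to\theta$ is a $(\dim\theta)$-cell extension.
\end{corollary}

\begin{proof}
For $\theta=[0]$ it is $c_{0,0}$. In general, use induction together with
\eqref{bdry} and Proposition~\ref{additive}(ii).
\end{proof}

\begin{theorem}\label{upper}
Suppose $m<\infty$. The full subcategory $\pB\subset\Theta_n$ of objects of
dimension $\leq m+1$ is dense in $\pC_{m,n}$.
\end{theorem}

\begin{proof}
Let $E\in\pC_{m,n}$. The fibers of $\Map(D_h,E)\to\Map(\partial D_h,E)$ are
$(m-h)$-truncated. For $h=n$ this is the definition. It follows for smaller
$h$ by descending induction, because completeness identifies the path spaces
of such a fiber with unions of components of the fibers for $h+1$. Since
$c_{h,r}$ is the $r$-fold codiagonal of $c_{h,0}$, the object $E$ is local for
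every $c_{h,r}$ with $h+r\geq m+2$. By Corollary~\ref{onecell},
\begin{equation}\label{match}
E(c)\longrightarrow\Map(\partial c,E)\quad
\text{is an equivalence when }\dim c\geq m+2 .
\end{equation}

Fix $\theta\in\Theta_n$. Let $M_j$ be the limit of $E$ over the finite poset
of faces of $\theta$ of dimension $\leq j$. By (R1), the faces form a
reflective, hence cofinal, subcategory of $\pB/\theta$. So $M_{m+1}$ is the
limit of $E$ over $\pB/\theta$. For the same reason, $\Map(\partial c,E)$ is
the limit of $E$ over the proper faces of $c$. Thus $M_j\to M_{j-1}$ is a
pullback of the product of the maps $E(c)\to\Map(\partial c,E)$, taken over
the faces $c\to\theta$ of dimension $j$. By \eqref{match} it is an equivalence
for $j\geq m+2$. For large $j$ we have $M_j=E(\theta)$, and therefore
$E(\theta)\simeq M_{m+1}$.

This says that every $E\in\pC_{m,n}$ is the right Kan extension of its
restriction to $\pB$. Restriction to $\pB$ is therefore fully faithful on
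$\pC_{m,n}$.
\end{proof}

\section{What can be used in place of $\Delta$}\label{sec-replace}

We can now prove the main theorem and apply it to presheaf models.

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are
immediate, and (d)$\Rightarrow$(e) is Theorem~\ref{lower}.

Assume (e). Let $\pB\subset\Theta_n$ consist of the objects of dimension
$\leq m+1$. It is dense, by definition if $m=\infty$ and by
Theorem~\ref{upper} otherwise. The larger full subcategory $\pA\cup\pB$ is
then dense too, by transitivity of Kan extensions \cite[4.3.2.8]{HTT}. Each of
its objects is a retract of an object of $\pA$, so restriction is an
equivalence from presheaves on $\pA\cup\pB$ to presheaves on $\pA$
\cite[5.1.4.9]{HTT}. Thus $\pA$ is dense.
\end{proof}

The first application assumes nothing about the nerve, or about how morphisms
are to be calculated in the model.

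\begin{corollary}
Suppose $A$ is a small $\infty$-category and $R$ is a colimit-preserving
functor from presheaves of spaces on $A$ to $\pC_{m,n}$. If $R$ is essentially
surjective, then every $\theta\in\Theta_n$ with $\dim\theta\leq m+1$ is a
retract of $R(a)$ for some $a\in A$. Conversely, any set of $(m,n)$-categories
having all these $\theta$ as retracts is the set of the $R(a)$ for some such
functor $R$.
\end{corollary}

\begin{proof}
Every presheaf is a colimit of representables, so the objects $R(a)$ satisfy
condition (b). For the converse, let $A$ be the full subcategory on the given
set. By (a), the realization functor has a fully faithful right adjoint.
\end{proof}

A model structure on presheaves of sets need not have the property that each
presheaf is the homotopy colimit of its elements. The theorem still applies,
because it allows arbitrary diagrams.

\begin{corollary}
Suppose $A$ is a small category. Suppose the category of presheaves of sets on
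$A$ has a model structure whose cofibrations are the monomorphisms, and whose
associated $\infty$-category is equivalent to $\pC_{m,n}$. Then every
$\theta\in\Theta_n$ with $\dim\theta\leq m+1$ is a retract in $\pC_{m,n}$ of
the image of a subobject of a quotient of a representable presheaf.
\end{corollary}

\begin{proof}
Let $\gamma$ be the functor to $\pC_{m,n}$. It preserves the initial object,
pushouts along monomorphisms, and transfinite compositions of monomorphisms.
It follows that for any family of subobjects $U_\alpha$ of a presheaf,
$\gamma(\bigcup U_\alpha)$ is the colimit of the $\gamma(U_I)$. Here $I$ runs
over the nonempty finite sets of indices, and $U_I$ is the corresponding
intersection. This is the usual transfinite Mayer--Vietoris induction: at a
successor step one applies the inductive hypothesis to the families
$\{U_\alpha\}_{\alpha<\beta}$ and $\{U_\alpha\cap U_\beta\}_{\alpha<\beta}$,
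and at a limit step one takes the union.

Cover a presheaf by the images of all maps from representables. The $U_I$ are
then subobjects of quotients of representables. Since $\gamma$ is essentially
surjective, the images of these objects satisfy condition (b).
\end{proof}

Here is the promised statement about truncating $\Delta$. It rules out all
shapes with few objects, however complicated their morphisms may be.

\begin{corollary}
Suppose $n\geq1$ and $1\leq k\leq m+1$. The finite poset $K_k$ is not a
retract of a localization of any colimit of $(m,n)$-categories which each have
at most $k$ equivalence classes of objects.
\end{corollary}

\begin{proof}
We have $K_k=C_{[k]}$. An $(m,n)$-category having $[k]$ as a retract has at
least $k+1$ equivalence classes of objects, so Theorem~\ref{lower} applies.
\end{proof}

For weak $n$-categories, we get an exact count of the kinds of relations which
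must be available.

\begin{corollary}
Suppose $1\leq n<\infty$. A set of weak $n$-categories is colimit-dense if and
only if each of the
\[
\frac1{n+2}\binom{2n+2}{n+1}-1
\]
objects of $\Theta_n$ of dimension $n+1$ is a retract of one of its members.
None of these objects can be omitted from the condition.
\end{corollary}

\begin{proof}
The planar rooted trees with $n+1$ edges are counted by the Catalan number,
and exactly one of them has height greater than $n$. A smaller tree is a
retract of the tree obtained by adding leaves at its root. This gives the
first statement, by Theorem~\ref{main}. For the second, (R1) shows that a
proper retract of an object of $\Theta_n$ has smaller dimension. So the set
obtained by leaving out one of the listed objects does not satisfy (e).
\end{proof}

For $n=1$ the list consists of $[2]$. For $n=2$ it consists of $[3]$, the
vertical composition of two $2$-cells, and the two whiskerings.

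\section{Some remarks}

\subsection{One colimit and two}

Every $(m,n)$-category is a colimit of objects of $\Theta_n$, and each of
these is a colimit of globes. So the globes suffice if colimits may be taken
twice in succession. The restriction to a single colimit in
Theorem~\ref{main} is therefore necessary. It expresses the requirement that
the relations be written in terms of the generators, without first forming the
free category on them. Definitions by algebras over a globular monad allow
that extra step, and the theorem does not constrain them in the same way. Nor
does it apply to realization functors which fail to preserve colimits.

\subsection{The role of localization}

The only property of the maps $D_{h+1}\to D_h$ used in
Proposition~\ref{surj} is that they have the form $\Sigma^hE\to D_h$ with
$|E|$ acyclic. Theorem~\ref{lower} therefore remains true if pushouts along
all maps of this form are permitted after taking the colimit.

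\subsection{Relations and axioms}

Simpson expects that $\Delta$ may be cut off at $[n+2]$ for the study of weak
$n$-categories. This is consistent with our bound $n+1$. The shapes of
dimension $\leq n+1$ are those needed to present an $n$-category, and to
determine the functors between two of them. The axioms which such data must
satisfy occur one dimension higher. For ordinary categories, this is the
difference between the triangle, which records a composition, and the
tetrahedron, which records its associativity.

\end{document}
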